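\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\aL}{\mathcal{L}}
\newcommand{\aK}{\mathcal{K}}
\newcommand{\aI}{\mathcal{I}}
\newcommand{\aC}{\mathcal{C}}
\newcommand{\aT}{\mathcal{T}}
\newcommand{\aF}{\mathcal{F}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\diam}{diam}

\title{Mild solutions for rough evolution equations\\ under optimal spatial regularity}
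\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider parabolic evolution equations in Banach spaces whose diffusion coefficient takes values in the fractional domain of order $\beta$ of the generator. For geometric $\alpha$-H\"older rough paths, $0<\alpha\le 1/2$, we prove well-posedness if $\beta>1-2\alpha$. For fractional Brownian motion with $H\in(1/4,1)$, the solutions driven by mollified noise converge if $\beta\ge 1-2H$, and they converge after subtraction of a counterterm if $\beta>\max\{-H,1/2-2H\}$. In particular, the coefficient need not be smoothing. All three conditions are optimal, including the endpoints.
\end{abstract}

\section{Introduction}

This work concerns the pathwise solvability of
\begin{align}\label{eq}
\begin{cases}
dy_t=(Ay_t+F(y_t))\,dt+G(y_t)\,d\omega_t,\\
y_0=\xi\in W,
\end{cases}
\end{align}
where $A$ generates an analytic $C_0$-semigroup $S$ on a separable Banach space $W$ and $\omega$ is an irregular signal in a separable Hilbert space $V$. Let $D_\beta$ be the fractional domain of $A$ of order $\beta\in\R$. We ask for which $\beta$ one can solve \eqref{eq} for every $\xi\in W$ and every sufficiently smooth $G:W\to\aL(V,D_\beta)$.

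Mild solutions of such equations were constructed by Young integration in \cite{GLT}, by rough path methods in \cite{GT,DGT} and by fractional calculus in \cite{GLS}. Our starting point is the theorem of Hesse and Neam\c tu \cite{HN19}. It gives local well-posedness for $\alpha$-H\"older rough paths with $\alpha>1/3$, provided that $\alpha+2\beta>1$. The same authors obtained global solutions for bounded $G$ in \cite{HN20}, under the same restriction on $\beta$. A smoothing coefficient is also used in the recent work \cite{BGL} on signals with jumps.

A second approach, due to Gerasimovi\v cs and Hairer \cite{GH} and Gerasimovi\v cs, Hocquet and Nilssen \cite{GHN}, replaces smoothing by the requirement that $G$ be differentiable on a scale of spaces larger than $W$. For global solutions in that framework see \cite{HN22}, and for $\alpha>1/4$ see \cite{BG,VF}. These results do not apply to a coefficient that is defined only on $W$.

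We answer the question above as follows.
\begin{itemize}
\item For geometric rough paths of any regularity $\alpha\in(0,1/2]$, equation \eqref{eq} is well posed if
\[\beta>1-2\alpha\]
(Theorem~\ref{thm:rough}). Since $1-2\alpha<(1-\alpha)/2$ for $\alpha>1/3$, this contains the results of \cite{HN19,HN20} on existence and uniqueness. At $\alpha=1/2$ the threshold drops from $1/4$ to $0$.
\item For fractional Brownian motion with $H\in(1/4,1)$, a renormalised version of \eqref{eq} is pathwise well posed if
\[\beta>\max\{-H,\tfrac12-2H\}\]
(Theorem~\ref{thm:fbm}). This bound is negative, so $G$ may even lose regularity. No renormalisation is needed if $\beta\ge1-2H$ (Corollary~\ref{cor:bare}).
\item None of these three conditions can be relaxed, even for affine $G$ and at most two noises (Theorem~\ref{thm:sharp}).
\end{itemize}
The solutions are global if $G$ and its derivatives are bounded. For $H=1/2$ and a Hilbert space $W$ the renormalised solution is then the It\^o solution, which therefore generates a random dynamical system for every $\beta>-1/2$ (Corollary~\ref{cor:ito}). For $H\le1/4$ the L\'evy area already diverges when $A=0$, see \cite{CQ}. We do not claim global existence for unbounded $G$. Our hypotheses are not comparable with those of \cite{GH,GHN}, and the probabilistic results need a summability condition on the noise (Remark~\ref{rem:noise}).

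The proofs use several known ideas. We describe solutions by nonlinear local expansions, in the spirit of Davie \cite{Davie} and Bailleul \cite{Bailleul}. The expansions are indexed by trees \cite{Gub} and renormalised recursively \cite{Bruned}, as in the theory of regularity structures \cite{Hairer}. That theory was applied to Volterra equations with Brownian noise in \cite{BFGMS}. Estimating the trees by the Poincar\'e inequality goes back to Linares, Otto, Tempelmayr and Tsatsoulis \cite{LOTT} and Hairer and Steele \cite{HS}. Gassiat and Klose \cite{GK} did this for Gaussian rough paths, and an integrability exponent that varies with the tree appears in \cite{BH}. Here the kernel is operator-valued and $W$ is an arbitrary Banach space. We reduce to scalar kernels and prove the required estimates directly.

Section~\ref{sec:prelim} fixes the assumptions. Section~\ref{sec:heur} explains the thresholds and defines solutions. The integral is constructed in Section~\ref{sec:sew} and the processes on which it depends in Section~\ref{sec:supp}. The main theorems are proved in Section~\ref{sec:main} and their optimality in Section~\ref{sec:sharp}. An example follows in Section~\ref{sec:app}, and two auxiliary estimates are proved in the appendix.

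\section{Preliminaries}\label{sec:prelim}

Choose $\lambda\ge0$ such that $e^{-\lambda t}S(t)$ decays exponentially and put $A_\lambda=\lambda-A$. The space $D_\beta$ carries the norm $|A_\lambda^\beta\cdot|$, and for $\beta<0$ it is the completion of $W$ in this norm. We set
\[\sigma_0=\max\{-\beta,0\},\qquad U=D_{-\sigma_0}.\]
On bounded time intervals we have, for $j\ge0$ and $\theta\in[0,1]$,
\begin{align}\label{sg}
|S^{(j)}(t)|_{\aL(U,W)}\le C_jt^{-\sigma_0-j},\qquad |(S-\Id)^{(j)}(t)|_{\aL(D_\theta,W)}\le C_jt^{\theta-j},
\end{align}
see \cite[Section 2.6]{Pazy}. We write $\delta f_{ts}=f_t-f_s$. For times $s,u,\dots\ge0$ let
\[d(s,u,\dots)=\frac{\diam\{s,u,\dots\}}{\max\{s,u,\dots\}}\in[0,1],\qquad 0/0:=0.\]
This weight accommodates arbitrary initial data, because \eqref{sg} implies
\begin{align}\label{init}
|S(t)\xi-S(s)\xi|\le C|\xi|\,d(s,t).
\end{align}

Let $B_R$ be the ball of radius $R$ in $W$. For a map $f$ on $W$ and $m\ge1$, the norm $\|f\|_{m,R}$ is the sum of the suprema of $f,Df,\dots,D^{m-1}f$ on $B_R$ and the Lipschitz constant of $D^{m-1}f$ on $B_R$. The norm $\|f\|_{0,R}$ is the supremum of $|f|$ on $B_R$. We always assume
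\begin{itemize}
\item[(F)] $F:W\to U$ is Lipschitz continuous on bounded sets.
\end{itemize}
On $G$ and $\omega$ we impose one of the following conditions.
\begin{itemize}
\item[(G1)] Let $\alpha\in(0,1/2]$, $N=\lfloor1/\alpha\rfloor$ and $\beta>1-2\alpha$. For all $R$, the norm $\|G\|_{N+1,R}$ is finite for $G:W\to\aL(V,W)$, and $\|G\|_{N-1,R}$ is finite for $G:W\to\aL(V,D_\beta)$. The noise is a geometric $\alpha$-H\"older rough path $(\omega^{(1)},\dots,\omega^{(N)})$. That is, on compact intervals it is a limit of the iterated integrals of smooth paths in the norms $\sup|\omega^{(n)}_{ts}|/|t-s|^{n\alpha}$, where $V^{\otimes n}$ carries the projective norm.
\item[(G2)] Let $H\in(1/4,1)$, $\beta>\max\{-H,1/2-2H\}$ and $N=\lfloor(1-\sigma_0)/(H-\sigma_0)\rfloor$. The noise is $\omega=\sum_i\sqrt{q_i}\,b^ie_i$, where $(e_i)$ is orthonormal and the $b^i$ are independent two-sided fractional Brownian motions of index $H$. The maps $G_i=\sqrt{q_i}\,G(\cdot)e_i:W\to D_\beta$ satisfy $\sum_i\|G_i\|_{N+1,R}<\infty$ for all $R$.
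\end{itemize}
We speak of \emph{bounded coefficients} if these norms of $G$ are bounded in $R$ and $F$ has linear growth.

\begin{remark}\label{rem:noise}
For $\alpha>1/3$, condition (G1) asks for three derivatives into $\aL(V,W)$ and Lipschitz continuity into $\aL(V,D_\beta)$, as in \cite{HN19}. The projective norm is the one that guarantees the embedding $\aL(V,\aL(V,W))\hookrightarrow\aL(V\otimes V,W)$ used there. The summability in (G2) is automatic for finitely many noises. It also holds if $\|G\|_{N+1,R}<\infty$ and $\sum_i\sqrt{q_i}<\infty$, which is more than the trace-class condition.
\end{remark}

Under (G2) we fix $0\le\varrho\in C_c^\infty(\R)$ with integral one and put $\varrho_\eps=\eps^{-1}\varrho(\cdot/\eps)$ and $b^{i,\eps}=\varrho_\eps*b^i$. We study the mild solutions of
\begin{align}\label{eqeps}
\dot y^\eps=Ay^\eps+F(y^\eps)+\sum_iG_i(y^\eps)\,\dot b^{i,\eps}-\aC_\eps(y^\eps),\qquad y^\eps_0=\xi,
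\end{align}
where $\aC_\eps:W\to U$ is a deterministic counterterm defined in \eqref{sums} below.

For a kernel $k$ on $(0,\infty)$ with bounded support we define
\[(k*df)_t=\int_0^\infty k'(r)(f_{t-r}-f_t)\,dr.\]
For the kernels below and $f\in C^1$ this equals $\int_0^\infty k(r)\dot f_{t-r}\,dr$. The following Schauder estimate is proved in the appendix. Kernels may be scalar or operator-valued.

\begin{lemma}\label{schauder}
Let $|\sigma|<1$, $\alpha>\max\{\sigma,0\}$, $\theta\ge0$ and $\alpha-\sigma+\theta<1$. Suppose that $|k^{(j)}(r)|\le r^{-\sigma-j}$ for $j=0,1,2$. Let $s<t$, $\ell=t-s$ and
\[|\delta f_{vu}|\le M(v-u)^\alpha(\ell+t-u)^\theta\qquad\text{for }u\le v\le t.\]
Then $|\delta(k*df)_{ts}|\le CM\ell^{\alpha-\sigma+\theta}$, where $C$ depends only on the exponents.
\end{lemma}

For $f\in C^\alpha([0,T],U)$ with $\alpha>\sigma_0$ we put $\aK f=S*df$, where $f$ is extended by $f_0$ to negative times and $S$ is cut off smoothly beyond $T$. Thus $\aK f_t$ represents $\int_0^tS(t-r)\,df_r$. By approximation,
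\begin{align}\label{restart}
\aK f_{a+t}=S(t)\aK f_a+\aK(f_{a+\cdot})_t .
\end{align}

\section{Heuristic considerations}\label{sec:heur}

This paragraph only motivates the thresholds. After freezing $G$ and $DG$, the first iterated integral in \eqref{eq} is
\[DG\int_s^t\!\int_s^rS(r-q)\,G\,d\omega_q\,d\omega_r .\]
Writing $S=\Id+(S-\Id)$ splits it into the usual iterated integral and the integral of an $(\alpha+\beta)$-H\"older path against $\omega$. The latter is a Young integral if $2\alpha+\beta>1$. For fractional Brownian motion, the mean per unit time is formally a multiple of $DG\,(-A)^{1-2H}G$, which requires $\beta\ge1-2H$. The variance is governed by $\int_1^\infty x^{-2\beta-4H}dx$, which is finite if $\beta>1/2-2H$. Finally, the inner integral needs $H+\beta>0$.

Close to the last threshold, arbitrarily many iterated integrals matter. We collect them in two nonlinear maps. Given $y_s=w$, the vector $X_{ts}(w)$ should approximate $\int_s^tG(y_r)\,d\omega_r$, and $Y_{ts}(w)$ should approximate $\delta y_{ts}$. Fix a horizon $T_0$ and exponents
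\begin{align}\label{exponents}
\sigma_0\le\sigma<\alpha<1,\qquad 1-\alpha<\gamma<1-\sigma,\qquad \kappa:=\alpha-\sigma .
\end{align}

\begin{definition}
A \emph{driver} $\bX=(X,Y)$ consists of maps $X_{ts}:W\to U$ and $Y_{ts}:W\to W$, $s,t\in[0,T_0]$, with the following property. Put
\[E_{vus}=X_{vs}-X_{us}-X_{vu}\circ(\Id+Y_{us}),\qquad \hat E_{ts}=\delta(\aK X_{\cdot s})_{ts}-Y_{ts}.\]
There are constants $L_R$, nondecreasing in $R$, such that for all times, in any order,
\begin{align}
&\|X_{ts}\|_{2,R}\le L_R|t-s|^\alpha,\qquad \|Y_{ts}\|_{1,R}\le L_R,\tag{D1}\\
&\|E_{vus}\|_{1,R}\le L_R|v-u|^\alpha\diam\{s,u,v\}^\gamma,\tag{D2}\\
&\|\hat E_{ts}\|_{1,R}\le L_R\,d(s,t)^\gamma.\tag{D3}
\end{align}
\end{definition}

By (D1) and (D2), $X_{\cdot s}$ is $\alpha$-H\"older continuous for $\|\cdot\|_{1,R}$, so $\hat E$ is well defined. We write $\bX^n\to\bX$ if the $L_R$ are independent of $n$ and $(X^n,Y^n)\to(X,Y)$ uniformly on $[0,T_0]^2\times B_R$ for all $R$. The bounds (D1)--(D3) pass to such limits.

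A driver is \emph{classical} with vector field $\Lambda$ if, uniformly on bounded sets,
\[X_{ts}=(t-s)\Lambda_s+o(|t-s|),\qquad Y_{ts}=O(|t-s|^\gamma).\]
Here $\Lambda:[0,T_0]\times W\to U$ is continuous and $\sup_t\|\Lambda_t\|_{1,R}<\infty$ for all $R$.

\begin{definition}\label{def:sol}
Let $T\le T_0$. For $y\in C([0,T],W)$ put
\[R^y_{ts}=\delta y_{ts}-Y_{ts}(y_s),\qquad [y]=\sup_{s\ne t}\frac{|R^y_{ts}|}{d(s,t)^\gamma}.\]
We call $y$ a \emph{mild solution} for $\bX$ if $[y]<\infty$ and
\[y_t=S(t)\xi+\int_0^tS(t-r)F(y_r)\,dr+\aK x_t .\]
Here $x\in C^\alpha([0,T],U)$ is given by $x_0=0$ and $\delta x_{ts}=\lim_{|\mathcal P|\to0}\sum_{[u,v]\in\mathcal P}X_{vu}(y_u)$ for $0<s<t$, where $\mathcal P$ runs over the partitions of $[s,t]$.
\end{definition}

\section{Sewing Lemma}\label{sec:sew}

The next result is a variant of the weighted Sewing Lemma of \cite{HN19}. It identifies the increments of the convolution up to order $\gamma$. Constants may depend on $T_0$ but not on $T\le T_0$.

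\begin{theorem}\label{sewing}
Let $\Xi:[0,T]^2\to U$ satisfy, for all $s,u,v$,
\begin{align}\label{germ}
|\Xi_{vu}|\le M|v-u|^\alpha,\qquad |\Xi_{vs}-\Xi_{us}-\Xi_{vu}|\le M|v-u|^\alpha d(s,u,v)^\gamma .
\end{align}
Then there is a unique $x\in C^\alpha([0,T],U)$ with $x_0=0$ and $\delta x_{ts}=\lim\sum_{[u,v]\in\mathcal P}\Xi_{vu}$ for $0<s<t$. The path $\aI\Xi:=\aK x$ depends linearly on $\Xi$, and
\[\|\aI\Xi\|_\infty\le CMT^\kappa,\qquad |\delta(\aI\Xi-\aK\Xi_{\cdot s})_{ts}|\le CMT^\kappa d(s,t)^\gamma .\]
\end{theorem}

\begin{proof}
Since $\alpha+\gamma>1$, the classical Sewing Lemma \cite[Lemma 4.2]{FH} applies away from $0$. It gives the increments of $x$, together with $|\delta x_{vu}-\Xi_{vu}|\le CMu^{-\gamma}(v-u)^{\alpha+\gamma}$ for $0<u<v$. Hence
\begin{align}\label{sew1}
|\delta x_{vu}-\Xi_{vu}|\le CM(v-u)^\alpha d(u,v)^\gamma
\end{align}
if $v\le2u$. If $v>2u$, we sum the increments between the points $\max\{2^{-j}v,u\}$ and get $|\delta x_{vu}|\le CM(v-u)^\alpha$. So $x$ extends to an $\alpha$-H\"older path on $[0,T]$. As $d(u,v)>1/2$ in this case, \eqref{sew1} holds for all $u\le v$. Lemma~\ref{schauder} with $\theta=0$ now bounds $\|\aK x\|_\infty$.

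Fix $s$ and put $f=x-\Xi_{\cdot s}$. By \eqref{germ} and \eqref{sew1},
\[|\delta f_{vu}|\le CM(v-u)^\alpha d(s,u,v)^\gamma\qquad\text{for }u\le v.\]
If $d(s,t)\ge1/2$, the claim follows from $\|\aK f\|_\infty\le CMT^\kappa$. Otherwise let $\ell=|t-s|$, so that $\ell/s\le2d(s,t)$, and let $\theta=\max\{\gamma-\kappa,0\}$. For $u\le v\le s\vee t$ we have
\[d(s,u,v)^\gamma\le s^{-\theta}(\ell+s\vee t-u)^\theta.\]
Lemma~\ref{schauder} yields $|\delta(\aK f)_{ts}|\le CMs^\kappa(\ell/s)^{\kappa+\theta}\le CMT^\kappa d(s,t)^\gamma$.
\end{proof}

\begin{corollary}\label{cor:germ}
If $\|y\|_\infty\le R$ and $[y]<\infty$, then $\Xi_{vu}=X_{vu}(y_u)$ satisfies \eqref{germ} with $M=C(1+[y])$. The constant depends on $R$ only through $L_{R'}$, where $R'=R+L_R$.
\end{corollary}

\begin{proof}
Since $y_s+Y_{us}(y_s)=y_u-R^y_{us}\in B_{R'}$, we have
\begin{align}\label{defect}
\Xi_{vs}-\Xi_{us}-\Xi_{vu}=E_{vus}(y_s)-\int_0^1DX_{vu}(y_u-rR^y_{us})R^y_{us}\,dr .
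\end{align}
Now apply (D1) and (D2).
\end{proof}

In particular, the path $x$ in Definition~\ref{def:sol} exists whenever $[y]<\infty$.

\section{Construction of the supporting processes}\label{sec:supp}

In both settings the driver is a sum of $N$ homogeneous terms.

\begin{lemma}\label{graded}
Let $\gamma\le N\kappa$, $X=\sum_{n=1}^NX^{(n)}$ and $Y=\sum_{n=1}^NY^{(n)}$. Suppose that, for $n\le N$,
\begin{gather}
\|X^{(n)}_{ts}\|_{N+2-n,R}\le C_R|t-s|^{n\kappa+\sigma},\qquad \|Y^{(n)}_{ts}\|_{1,R}\le C_R|t-s|^{n\kappa},\label{gr1}\\
X^{(n)}_{vs}-X^{(n)}_{us}=\sum_{j\ge0}\frac1{j!}\sum_{m+m_1+\dots+m_j=n}D^jX^{(m)}_{vu}\big(Y^{(m_1)}_{us},\dots,Y^{(m_j)}_{us}\big).\label{gr2}
\end{gather}
Then (D1) and (D2) hold. The $L_R$ depend only on the family $(C_R)$ and are bounded if it is bounded.
\end{lemma}

\begin{proof}
Expand $X^{(m)}_{vu}\circ(\Id+Y_{us})$ to order $N-m$ with integral remainder. The remainder contains $D^{N-m+1}X^{(m)}_{vu}$, which is Lipschitz. By \eqref{gr2}, all terms of total degree at most $N$ cancel in $E_{vus}$. Each remaining term has $\|\cdot\|_{1,R}$-norm at most
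\[C|v-u|^{m\kappa+\sigma}|u-s|^{(N+1-m)\kappa}\le C|v-u|^\alpha\diam\{s,u,v\}^{N\kappa}.\qedhere\]
\end{proof}

\subsection{Geometric rough paths}

Assume (G1). Take $\sigma=0$ and $\gamma\in(1-\alpha,1)$ with $\gamma\le\min\{N\alpha,\alpha+\beta\}$. Define $G^{(1)}=G$ and
\[G^{(n+1)}(w)(v\otimes z)=D\big[G^{(n)}(\cdot)z\big](w)\,G(w)v,\qquad v\in V,\ z\in V^{\otimes n}.\]
We put $X^{(n)}_{ts}=Y^{(n)}_{ts}=G^{(n)}\omega^{(n)}_{ts}$, where for $t<s$ the path is run backwards.

\begin{lemma}\label{roughdriver}
This defines a driver that depends continuously on the rough path. For smooth $\omega$ it is classical with $\Lambda_t=G\dot\omega_t$. For bounded coefficients, $L_R$ is bounded in $R$.
\end{lemma}

\begin{proof}
It suffices to bound $L_R$ for smooth $\omega$ in terms of the rough path norm. The other statements then follow from the definition of $X$. The estimate \eqref{gr1} is clear. Moreover, $X^{(n)}_{ts}$ is the coefficient of $a^n$ in the flow of $\dot z=aG(z)\dot\omega$, so \eqref{gr2} follows from the flow property.

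For (D3), note that $\hat E_{ts}$ is the increment of the convolution of $X_{\cdot s}$ with the kernel $S-\Id$. If $n<N$, then $G^{(n)}$ involves at most $N-2$ derivatives of $G$. Thus $X^{(n)}_{\cdot s}$ is $\alpha$-H\"older for the norm $\|\cdot\|_{1,R}$ of maps into $D_{\gamma-\alpha}$. By \eqref{sg}, Lemma~\ref{schauder} applies with $\alpha-\gamma$ in place of $\sigma$ and $\theta=0$. For $n=N$, Chen's relation gives
\[|\omega^{(N)}_{vs}-\omega^{(N)}_{us}|\le C|v-u|^\alpha\diam\{s,u,v\}^{(N-1)\alpha},\]
and Lemma~\ref{schauder} applies with $\sigma=0$ and $\theta=\gamma-\alpha$. In both cases we obtain the bound $C|t-s|^\gamma$.
\end{proof}

\subsection{Fractional Brownian motion}

Assume (G2). We choose $\sigma>\sigma_0$ close to $\sigma_0$, and $\alpha<H'<H$ close to $H$, such that
\begin{align}\label{param}
\sigma<\alpha,\qquad 2\alpha-\sigma>\tfrac12,\qquad N\kappa+\sigma<1<(N+1)\kappa+\sigma .
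\end{align}
These inequalities persist if $\alpha$ is increased up to $H'$. With $\gamma=N\kappa$, condition \eqref{exponents} holds. Our first step separates the operators from the time variable.

\begin{lemma}\label{kernels}
There is a smooth cut-off $\chi$, equal to $1$ near $0$, such that $\chi S=\sum_{l\ge1}k_lP_l$. The $k_l$ are scalar kernels supported in $(0,1]$ with $|k_l^{(j)}(r)|\le r^{-\sigma-j}$ for $j\le2$. The operators $P_l$ are integrals of $S$ against scalar functions, and $\sum_l|P_l|_{\aL(U,W)}<\infty$.
\end{lemma}

\begin{proof}
Take $\phi\in C_c^\infty(1/2,2)$ with $\sum_{m\in\mathbb Z}\phi(2^mr)=1$ for $r>0$, and let $\chi=\sum_{m\ge2}\phi(2^m\cdot)$. Expand $\phi(r)S(2^{-m}r)$ in the real Fourier basis $(\mathsf e_p)_{p\ge1}$ of $[0,2\pi]$. By \eqref{sg} the coefficients are $O(2^{m\sigma_0}p^{-4})$ in $\aL(U,W)$. Let $\psi\in C_c^\infty(1/4,4)$ equal $1$ on $[1/2,2]$. Use the kernels $c\,2^{m\sigma}p^{-2}(\psi\mathsf e_p)(2^mr)$ with small $c>0$. The corresponding operators are $O(2^{-m(\sigma-\sigma_0)}p^{-2})$, which is summable.
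\end{proof}

A \emph{tree} $\tau$ is a planar rooted tree with $|\tau|\le N$ vertices. Each vertex carries a noise index $i$, a kernel index $l$ and a function $\varphi\in C_c^\infty(\R)$ with
\begin{align}\label{adm}
|\hat\varphi(x)|\le(1+|x|)^{H-H'}.
\end{align}
We write $k_\tau$ and $P_\tau$ for the kernel and the operator at the root. The notation $\pi\subseteq\tau$ means that $\pi$ is a connected set of vertices containing the root. Then $\tau\setminus\pi$ is a forest. Functions on trees are extended multiplicatively to forests, with value $1$ on the empty forest.

For $s,t\in\R$ we define real random variables recursively by
\begin{align}\label{trees}
X_{ts}(\tau)=\int_s^t\sum_{\pi\subseteq\tau}\zeta_r(\pi)\,Y_{rs}(\tau\setminus\pi)\,dr,\qquad Y_{ts}(\tau)=\delta\big(k_\tau*dX_{\cdot s}(\tau)\big)_{ts}.
\end{align}
Here $\zeta_r(\pi)=\frac d{dr}(\varphi*b^i)_r$ if $\pi$ is a single vertex. Otherwise $\zeta_r(\pi)=-c(\pi)$, where the constant $c(\pi)$ is determined by $\EE X_{10}(\pi)=0$. By induction, these variables are smooth in $(s,t)$, are polynomials of degree at most $|\tau|$ in the noise, and are multilinear in the functions $\varphi$. The construction commutes with time shifts. The symmetry $b\mapsto-b$ shows that $c(\tau)=0$ for odd $|\tau|$.

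\begin{lemma}
For $Z=X$ and for $Z=Y$ we have
\begin{align}\label{chen}
Z_{vs}(\tau)-Z_{us}(\tau)=\sum_{\pi\subseteq\tau}Z_{vu}(\pi)\,Y_{us}(\tau\setminus\pi).
\end{align}
\end{lemma}

\begin{proof}
Suppose that \eqref{chen} holds for $Y$ on smaller trees. Multiplying over the components of $\tau\setminus\pi'$ gives
\[Y_{rs}(\tau\setminus\pi')=\sum_{\pi'\subseteq\pi\subseteq\tau}Y_{ru}(\pi\setminus\pi')\,Y_{us}(\tau\setminus\pi).\]
Inserting this in \eqref{trees} proves the identity for $X$. Since $k_\pi=k_\tau$ for $\pi\subseteq\tau$, convolution in $v$ gives it for $Y$.
\end{proof}

For $|\tau|=n$ and a compact interval $J$ put
\[\|\tau\|_J=\sup_{s\ne t\in J}\Big(\frac{|X_{ts}(\tau)|}{|t-s|^{n\kappa+\sigma}}+\frac{|Y_{ts}(\tau)|}{|t-s|^{n\kappa}}\Big).\]

\begin{theorem}\label{moments}
For all $J$ and $q<\infty$ we have $\sup_\tau\EE\|\tau\|_J^q<\infty$. The supremum includes all labels.
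\end{theorem}

\begin{proof}
We argue by induction on $n=|\tau|$, simultaneously for all $J$, all $q$ and all $\alpha<H'$ satisfying \eqref{param}. The letter $K$ stands for a polynomial in the norms $\|\pi\|_{J'}$ of the proper connected subgraphs $\pi$ of $\tau$, where $J'$ is a sufficiently large interval. All moments of $K$ are bounded by the induction hypothesis. We write $I$ for the interval spanned by $s,u,v$.

\emph{Step 1: reduction to $X$.} By \eqref{chen},
\begin{align}\label{chenbound}
|X_{vs}(\tau)-X_{us}(\tau)-X_{vu}(\tau)|\le K|v-u|^\alpha|I|^{(n-1)\kappa}.
\end{align}
Since $n\kappa<1$, Lemma~\ref{schauder} with $\theta=(n-1)\kappa$ deduces the bound on $Y(\tau)$ from the bound on $X(\tau)$. The latter is needed on an interval that is longer by one, because $k_\tau$ is supported in $(0,1]$.

\emph{Step 2: the derivative.} Let $h$ lie in the unit ball of the Cameron--Martin space of $(b^i)$, and let a prime denote the derivative in the direction $h$. Fix $0<\eta<\min\{\kappa,1-N\kappa-\sigma\}$ and put
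\[\theta_m=\min\{\tfrac12,\,1-m\kappa-\sigma-\eta\},\qquad 1\le m\le N.\]
These numbers are positive and nonincreasing. By \eqref{param},
\begin{align}\label{thetas}
\alpha+\theta_1<1,\qquad m\kappa+\theta_m<1<(m+1)\kappa+\sigma+\theta_m .
\end{align}
This is the place where $2\alpha-\sigma>1/2$ is used. Let $\nu$ be the measure on $J'$ given by Lemma~\ref{measure} for $\theta_1$ and the labels of $\tau$. Write $\nu_{ts}$ for the mass of the interval between $s$ and $t$. We claim that every connected subgraph $\pi$ of $\tau$ with $m$ vertices satisfies
\begin{align}\label{mall}
|X'_{ts}(\pi)|\le K|t-s|^{m\kappa+\sigma}\nu_{ts}^{\theta_m},\qquad |Y'_{ts}(\pi)|\le K|t-s|^{m\kappa}\nu_{ts}^{\theta_m},
\end{align}
with $K$ independent of $h$. We use induction on $m$. Each step uses the previous one on an interval that is longer by one, and $J'$ is chosen to contain all these intervals.

For $m=1$ the first bound is part of Lemma~\ref{measure}. For $m\ge2$ we differentiate \eqref{chen}. Since $\nu(J')\le1$, this gives
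\begin{align}\label{mall2}
|X'_{vs}(\pi)-X'_{us}(\pi)-X'_{vu}(\pi)|\le K|v-u|^\alpha|I|^{(m-1)\kappa}\nu(I)^{\theta_{m-1}} .
\end{align}
Moreover $X'_{vu}(\pi)=o(|v-u|)$ locally uniformly. Indeed, $\zeta(\pi)$ is deterministic and all other terms of the integrand in \eqref{trees} vanish at $r=s$. We now bisect the interval between $s$ and $t$ repeatedly and sum \eqref{mall2}. H\"older's inequality and \eqref{thetas} give
\begin{align}\label{mall3}
|X'_{ts}(\pi)|\le K\sum_{j\ge0}2^{j(1-m\kappa-\sigma-\theta_{m-1})}|t-s|^{m\kappa+\sigma}\nu_{ts}^{\theta_{m-1}}\le K|t-s|^{m\kappa+\sigma}\nu_{ts}^{\theta_{m-1}} .
\end{align}
This implies the first bound in \eqref{mall}.

For the second, let $f=X'_{\cdot s}(\pi)$, $\ell=|t-s|$ and $u\le v\le s\vee t$. The interval spanned by $u,s,t$ has length at most $\ell_u:=\ell+s\vee t-u$. By Lemma~\ref{measure} its mass is at most $C\nu_{ts}\ell_u/\ell$. The first bound and \eqref{mall2} therefore give
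\[|\delta f_{vu}|\le K(\nu_{ts}/\ell)^{\theta_m}(v-u)^\alpha\ell_u^{(m-1)\kappa+\theta_m}.\]
As $m\kappa+\theta_m<1$, Lemma~\ref{schauder} completes the proof of \eqref{mall}.

Put $a=n\kappa+\sigma<1$. The Gaussian Poincar\'e inequality $\operatorname{Var}Z\le\EE\sup_{|h|\le1}|Z'|^2$, see \cite[Theorem 5.5.1]{Bogachev}, now yields $\operatorname{Var}X_{ts}(\tau)\le C|t-s|^{2a}$.

\emph{Step 3: the expectation.} By stationarity, $\EE X_{ts}(\tau)=\mathsf m(t-s)$ for a function $\mathsf m$, and $\mathsf m(1)=0$. By \eqref{chenbound},
\[|2^{j+1}\mathsf m(2^{-j-1})-2^j\mathsf m(2^{-j})|\le C2^{j(1-a)}.\]
Summing over $j$ gives $|\mathsf m(2^{-j})|\le C2^{-ja}$.

\emph{Step 4: the supremum.} All $L^q$-norms are equivalent on Gaussian polynomials of bounded degree. Steps 2 and 3 thus give $\|X_{vu}(\tau)\|_{L^q}\le C(v-u)^a$ for dyadic intervals $[u,v]$ of length at most one. For $a'<a$, the supremum $K'$ of $|X_{vu}(\tau)|/(v-u)^{a'}$ over such intervals in $J$ therefore has bounded moments of all orders.

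Cut $[s,t]$ at a dyadic point into two chains of dyadic intervals of geometrically decreasing length. Summing \eqref{chenbound} along the chains gives $|X_{ts}(\tau)|\le C(K+K')(t-s)^{a'}$. The reversed order of $s$ and $t$ follows from \eqref{chenbound} with $v=s$. The loss from $a$ to $a'$ is removed by running the argument with a slightly larger $\alpha$.
\end{proof}

From now on every vertex carries $\varphi=\varrho_\eps$, and we write $X^\eps$, $Y^\eps$ and $c_\eps$. If the root of $\tau$ has noise index $i$ and branches $\tau_1,\dots,\tau_j$, we set
\[G_\tau=\frac1{j!}D^jG_i\big(P_{\tau_1}G_{\tau_1},\dots,P_{\tau_j}G_{\tau_j}\big):W\to U .\]
Let $\aT_n$ be the set of trees with $n$ vertices. The objects $X^\eps(\tau)$, $c_\eps(\tau)$ and $G_\tau$ do not depend on the kernel index of the root, so let $\aT^1_n$ be the subset where this index is $1$. By (G2) and Lemma~\ref{kernels},
\begin{align}\label{summable}
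\sum_{\tau\in\aT^1_n}\|G_\tau\|_{N+2-n,R}+\sum_{\tau\in\aT_n}\|P_\tau G_\tau\|_{N+2-n,R}<\infty .
\end{align}
We define $\bX^\eps$ and the counterterm by
\begin{align}\label{sums}
X^{\eps,(n)}_{ts}=\sum_{\tau\in\aT^1_n}X^\eps_{ts}(\tau)G_\tau,\quad Y^{\eps,(n)}_{ts}=\sum_{\tau\in\aT_n}Y^\eps_{ts}(\tau)P_\tau G_\tau,\quad \aC_\eps=\sum_{n=2}^N\sum_{\tau\in\aT^1_n}c_\eps(\tau)G_\tau .
\end{align}

\begin{lemma}\label{fbmdriver}
There is a shift-invariant event $\Omega_0$ of probability one on which the following holds for all $T_0$. Each $\bX^\eps$ is a classical driver with $\Lambda_t=\sum_iG_i\dot b^{i,\eps}_t-\aC_\eps$, and $\bX^\eps$ converges to a driver $\bX$ as $\eps\to0$. For bounded coefficients, $L_R$ is bounded in $R$. Up to null sets, $\bX$ does not depend on $\varrho$.
\end{lemma}

\begin{proof}
The function $\eps^{1-(H-H')}\partial_\eps\varrho_\eps$ satisfies \eqref{adm} up to a constant factor. By multilinearity and Theorem~\ref{moments}, the H\"older norms of $\partial_\eps X^\eps(\tau)$ and $\partial_\eps Y^\eps(\tau)$ have $L^q$-norm at most $C\eps^{H-H'-1}$, uniformly in $\tau$. We integrate over $\eps\in(0,1]$ and sum against \eqref{summable}. Almost surely the result is finite for all $R$ and all compact intervals, and so are the corresponding sums at $\eps=1$ and $\sum_i\|G_i\|_{N+1,R}\sup_J|b^i|$. For bounded coefficients we include $R=\infty$. These conditions define $\Omega_0$. On $\Omega_0$, \eqref{gr1} holds uniformly in $\eps$ and the sums defining $\bX^\eps$ converge as $\eps\to0$. For a second mollifier $\tilde\varrho$, the function $\eps^{-(H-H')}(\varrho_\eps-\tilde\varrho_\eps)$ also satisfies \eqref{adm} up to a constant factor. Changing one vertex at a time shows that the limits agree.

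To obtain \eqref{gr2}, multiply \eqref{chen} by $G_\tau$ and sum over $\tau$. Compare the result with the Taylor expansion of $G_\pi\circ(\Id+Y^\eps_{us})$ for fixed $\pi$. A vertex of $\pi$ with $j$ children that is differentiated $r$ more times contributes
\[\frac1{j!\,r!}D^{j+r}G_i=\binom{j+r}r\frac1{(j+r)!}D^{j+r}G_i .\]
The binomial coefficient counts the ways of inserting $r$ ordered new branches among the old ones. So the two sums agree, and Lemma~\ref{graded} gives (D1) and (D2).

For (D3) put $f=X^\eps_{\cdot s}$. Lemma~\ref{kernels} gives $Y^\eps_{ts}=\delta(\chi S*df)_{ts}$, and
\[\aK f_t-(\chi S*df)_t=\int_0^t\big((1-\chi)S\big)(t-r)\,df_r-\int_{-1}^0(\chi S)'(t-r)(f_r-f_0)\,dr .\]
The first term is Lipschitz in $t$. The second has derivative at most $C\int_0^1(t+r)^{-2-\sigma}r^\alpha dr\le Ct^{\kappa-1}$. Both bounds hold in $\|\cdot\|_{1,R}$, and $|t^\kappa-s^\kappa|\le Cd(s,t)$. This proves (D3).

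Finally fix $\eps$. By induction in \eqref{trees}, the first two time derivatives of $X^\eps(\tau)$ and $Y^\eps(\tau)$ are locally bounded by $C(\eps)\prod(1+\sup_{J'}|b^i|)$, where the product runs over the vertices. Also $\partial_tX^\eps_{ts}(\tau)=\zeta_s(\tau)$ at $t=s$. Summing over $\tau$ shows that $\bX^\eps$ is classical with the stated vector field.
\end{proof}

The leading counterterm can be computed. The covariance of the mollified noise is
\[\Gamma_\eps(r)=\EE\,\dot b^{i,\eps}_r\dot b^{i,\eps}_0=c_H\int_\R e^{irx}|x|^{1-2H}|\hat\varrho(\eps x)|^2dx,\qquad c_H>0 .\]

\begin{lemma}\label{counter}
The trees with two vertices contribute $\sum_iDG_i\,Q_\eps G_i$ to $\aC_\eps$, where
\[Q_\eps=\int_0^\infty\Gamma_\eps(r)e^{-rA_\lambda}dr+Q'_\eps\]
and $Q'_\eps$ converges in $\aL(U,W)$. If $\beta\ge1-2H$, then $Q_\eps$ is bounded and strongly convergent in $\aL(D_\beta,W)$.
\end{lemma}

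\begin{proof}
From \eqref{trees} we get $Q_\eps=\int_0^\infty\chi(r)S(r)\big[\Gamma_\eps(r)-\int_r^{r+1}\Gamma_\eps\big]dr$. The function $\Gamma_\eps$ is a mollification of $\frac12(|r|^{2H})''$. So it converges pointwise for $r>0$, and $|\Gamma_\eps(r)|\le Cr^{2H-2}$. Moreover $|\chi(r)S(r)-e^{-rA_\lambda}|_{\aL(U,W)}\le Cr^{1-\sigma_0}e^{-cr}$. Since $\sigma_0<H$, dominated convergence applies to $Q'_\eps$.

For $\operatorname{Re}z>0$ we have
\begin{align}\label{laplace}
\int_0^\infty\Gamma_\eps(r)e^{-rz}dr=z^{1-2H}f(\eps z),\qquad f(z)=c_H\int_\R\frac{z^{2H}|x|^{1-2H}}{z^2+x^2}|\hat\varrho(x)|^2dx .
\end{align}
If $|\hat\varrho|^2$ is replaced by $1$, then $f$ becomes a constant $f_0>0$, by scaling. We have $\big||\hat\varrho(x)|^2-1\big|\le C|x|^H$. Hence on every sector of angle less than $\pi/2$,
\[|f(z)-f_0|\le C|z|^H,\qquad |f(z)|\le C|z|^{2H-2}.\]
So $f(z)-f_0/(1+z)$ decays polynomially at $0$ and at $\infty$. Its Dunford integral at $\eps A_\lambda$ is bounded uniformly in $\eps$ and tends to $0$ on the dense set $D_1$. Thus $f(\eps A_\lambda)\to f_0\Id$ boundedly and strongly. The first term of $Q_\eps$ equals $f(\eps A_\lambda)A_\lambda^{1-2H}$ on $D_{1-2H}$, and the claim follows.
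\end{proof}

\section{Existence and uniqueness of solutions}\label{sec:main}

Let $y$ be a mild solution on $[0,T]$. Put $\Xi_{vu}=X_{vu}(y_u)$ and $\Phi_t=\int_0^tS(t-r)F(y_r)\,dr$. Then
\begin{align}\label{remainder}
R^y_{ts}=\delta(S(\cdot)\xi+\Phi)_{ts}+\delta(\aI\Xi-\aK\Xi_{\cdot s})_{ts}+\hat E_{ts}(y_s).
\end{align}
Lemma~\ref{schauder}, applied with the H\"older exponent $\sigma+\gamma$, gives
\begin{align}\label{drift}
|\delta\Phi_{ts}|\le CT^\kappa\|F(y)\|_\infty\,d(s,t)^\gamma .
\end{align}
By \eqref{restart} and \eqref{init}, the shifted maps $(X_{a+t,a+s},Y_{a+t,a+s})$ form a driver with constants that are uniform in $a$. Since $d(a+s,a+t)\le d(s,t)$, the path $y_{a+\cdot}$ is a mild solution for this driver. We may therefore restart at any time.

\begin{lemma}[A-priori estimates]\label{apriori}
There are constants $C_0$ and $C_R,T_R>0$ such that every mild solution with $\|y\|_\infty\le R$ satisfies $[y]\le C_R$, and $|y_t|\le C_0|\xi|+1$ for $t\le T_R$. If $L_R$ is bounded in $R$ and $F$ has linear growth, then $\|y\|_\infty\le C(1+|\xi|)$ with $C$ independent of $R$.
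\end{lemma}

\begin{proof}
Theorem~\ref{sewing}, Corollary~\ref{cor:germ} and \eqref{init}, \eqref{remainder}, \eqref{drift} give
\begin{align*}
\|y\|_\infty&\le C_0|\xi|+CT^\kappa\big(1+[y]+\|F(y)\|_\infty\big),\\
[y]&\le C_0|\xi|+L_R+CT^\kappa\big(1+[y]+\|F(y)\|_\infty\big),
\end{align*}
where $C$ depends on $R$ only through $L_{R'}$. This proves the first two claims if $T\le T_R$ and $T_R$ is small.

For larger $T$, let $s<t$. If $t-s\le T_R$, restart at $a=\max\{t-T_R,0\}$ and use $d(s-a,t-a)\le(T_0/T_R)\,d(s,t)$. If $t-s>T_R$, use $|R^y_{ts}|,|R^y_{st}|\le2R+L_R$. In the last case of the lemma, the sum of the two inequalities closes on intervals whose length is independent of $R$, and we iterate.
\end{proof}

For two drivers with the same constants $L_R$, let $e$ be the smallest number such that
\begin{align*}
&\|X_{ts}-\tilde X_{ts}\|_{1,R'}\le e|t-s|^\alpha, &&\|Y_{ts}-\tilde Y_{ts}\|_{0,R}\le e,\\
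&\|E_{vus}-\tilde E_{vus}\|_{0,R}\le e|v-u|^\alpha\diam\{s,u,v\}^\gamma, &&\|\hat E_{ts}-\hat{\tilde E}_{ts}\|_{0,R}\le e\,d(s,t)^\gamma .
\end{align*}
Suppose that $\bX^n\to\bX$. By interpolation in $w$ and in time, the left-hand sides for $\bX^n$ and $\bX$ tend to zero uniformly. Interpolating with (D1)--(D3) shows that $e\to0$ once $\alpha$ and $\gamma$ are decreased slightly. A mild solution remains one for the smaller exponents.

\begin{lemma}[Stability]\label{stability}
Let $y,\tilde y$ be mild solutions on $[0,T]$, bounded by $R$, with data $(\bX,F,\xi)$ and $(\tilde\bX,\tilde F,\tilde\xi)$. Then
\[\|y-\tilde y\|_\infty\le C\big(|\xi-\tilde\xi|+e+\|F(y)-\tilde F(y)\|_\infty\big),\]
where $C$ depends on $R$, the constants of the drivers, $\|F\|_{1,R}$ and $\|\tilde F\|_{1,R}$.
\end{lemma}

\begin{proof}
Put $z=\|y-\tilde y\|_\infty$, $r=\sup|R^y_{ts}-R^{\tilde y}_{ts}|/d(s,t)^\gamma$ and $e'=e+\|F(y)-\tilde F(y)\|_\infty$. Subtract the identities \eqref{defect} for $y$ and $\tilde y$. The map $DX_{vu}$ has Lipschitz constant at most $L_{R'}|v-u|^\alpha$, and $[y],[\tilde y]\le C_R$. Hence $\Xi-\tilde\Xi$ satisfies \eqref{germ} with $M=C(z+r+e)$. Theorem~\ref{sewing} and \eqref{remainder} give
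\[z\le C|\xi-\tilde\xi|+CT^\kappa(z+r+e'),\qquad r\le C(|\xi-\tilde\xi|+z+e)+CT^\kappa(z+r+e').\]
This proves the claim for small $T$. By \eqref{restart}, a shift increases $e$ at most by a constant factor, so finitely many restarts give the general case.
\end{proof}

\begin{lemma}\label{abstract}
Suppose that $\bX$ is a limit of classical drivers on every $[0,T_0]$.
\begin{itemize}
\item[(i)] For every $\xi\in W$ there is a unique maximal mild solution $y$ on an interval $[0,T^*)$. If $T^*<\infty$, then $|y_t|\to\infty$ as $t\uparrow T^*$. If $L_R$ is bounded in $R$ and $F$ has linear growth, then $T^*=\infty$.
\item[(ii)] Let $\bX^n\to\bX$ be drivers of the same kind and $\xi^n\to\xi$. Let $F^n\to F$ pointwise with $\sup_n\|F^n\|_{1,R}<\infty$ for all $R$. Then $y^n\to y$ uniformly on $[0,T]$ for every $T<T^*$.
\end{itemize}
For a classical driver, $y$ is the usual mild solution of $\dot y=Ay+F(y)+\Lambda_t(y)$.
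\end{lemma}

\begin{proof}
Uniqueness follows from Lemma~\ref{stability}. For a classical driver, the usual mild solution exists until its norm blows up, by Picard iteration with the integrable kernel $t^{-\sigma}$. It has $[y]<\infty$ by \eqref{init} and \eqref{drift}, and the Riemann sums in Definition~\ref{def:sol} converge to $\int\Lambda_r(y_r)\,dr$. So it is a mild solution in our sense.

Now fix $T_0$, let $\bX^n\to\bX$ be classical, and let $y^n$ be the solutions starting at $\xi$. Lemma~\ref{apriori} with $R=C_0|\xi|+2$ shows that $y^n$ cannot leave $B_R$ before time $T_R$. Let $T^*$ be the supremum of all $T\le T_0$ such that the $y^n$ exist and are uniformly bounded on $[0,T]$ for large $n$. On such an interval they converge uniformly to some $y$ by Lemma~\ref{stability}, and $[y]<\infty$ by Lemma~\ref{apriori}. The maps $\Xi^n$ converge uniformly to $\Xi$ and satisfy \eqref{germ} with a common $M$. For slightly smaller exponents, $\Xi^n-\Xi$ thus satisfies \eqref{germ} with $M\to0$. Hence $\aI\Xi^n\to\aI\Xi$, and $y$ is a mild solution.

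Suppose that $|y_a|$ stays bounded along a sequence $a\uparrow T^*$. Restarting the $y^n$ at such a time bounds them for a further time that is independent of $a$. This is possible only if the solution exists on all of $[0,T_0]$. Global existence follows from the last part of Lemma~\ref{apriori}.

For (ii), apply Lemma~\ref{stability} up to the exit time of $y^n$ from the ball of radius $\sup_{[0,T]}|y|+1$. Note that $F^n\to F$ uniformly on the compact set $y([0,T])$.
\end{proof}

Combining this with Lemmas~\ref{roughdriver} and~\ref{fbmdriver} gives our main results.

\begin{theorem}[Rough paths]\label{thm:rough}
Assume (F) and (G1), so that $0<\alpha\le1/2$ and $\beta>1-2\alpha$. For every $\xi\in W$, equation \eqref{eq} has a unique maximal mild solution on an interval $[0,T^*)$, and $|y_t|\to\infty$ if $t\uparrow T^*<\infty$. The solution is the usual mild solution if $\omega$ is smooth. It depends continuously on $\xi$ and on the rough path, uniformly on compact subsets of $[0,T^*)$. For bounded coefficients, $T^*=\infty$.
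\end{theorem}

\begin{theorem}[Fractional Brownian motion]\label{thm:fbm}
Assume (F) and (G2), so that $1/4<H<1$ and $\beta>\max\{-H,1/2-2H\}$. On the event $\Omega_0$ of probability one, the following holds for all $\xi\in W$ simultaneously. The driver $\bX$ has a unique maximal mild solution $y$ on an interval $[0,T^*)$, and $|y_t|\to\infty$ if $t\uparrow T^*<\infty$. The solutions $y^\eps$ of \eqref{eqeps} converge to $y$ uniformly on compact subsets of $[0,T^*)$. The limit is continuous in $\xi$ and, up to null sets, independent of the mollifier. For bounded coefficients, $T^*=\infty$.
\end{theorem}

\begin{corollary}\label{cor:bare}
If in addition $\beta\ge1-2H$, then $\aC_\eps$ converges pointwise to a map $\aC_0$. The solutions of \eqref{eqeps} without counterterm converge, in the sense of Theorem~\ref{thm:fbm}, to the mild solution for $\bX$ with drift $F+\aC_0$.
\end{corollary}

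\begin{proof}
In this range $N\le3$, so only trees with two vertices can contribute to $\aC_\eps$. By Lemma~\ref{counter}, $\aC_\eps$ converges pointwise and $\sup_\eps\|\aC_\eps\|_{1,R}<\infty$. Apply Lemma~\ref{abstract}(ii) to the drifts $F+\aC_\eps$.
\end{proof}

\begin{corollary}\label{cor:ito}
Assume (F), (G2) and bounded coefficients. Then $\xi\mapsto y_t$ is a continuous random dynamical system on $W$ over the shifts $b\mapsto b_{a+\cdot}-b_a$ on $\Omega_0$. If $H=1/2$ and $W$ is a Hilbert space, then $y$ is the mild It\^o solution of \eqref{eq}.
\end{corollary}

\begin{proof}
Equation \eqref{eqeps} defines a measurable cocycle, since $\aC_\eps$ is deterministic and independent of time. By Lemma~\ref{abstract}(ii), the cocycle identity passes to the limit.

Let $H=1/2$, and let $\aF_t$ be generated by the increments of the $b^i$ before time $t$. Choosing $\varrho$ supported in $[0,\infty)$, we see that $y$ is adapted and that the limits $X_{ts}(\tau)$ and $Y_{ts}(\tau)$ are $\aF_{s\vee t}$-measurable. We show by induction on $n=|\tau|$ that
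\begin{align}\label{mart}
\EE[X_{ts}(\tau)\mid\aF_s]=0\qquad\text{for }s\le t.
\end{align}
This is clear for $n=1$. Let $n\ge2$, and let $h$ be a Cameron--Martin path that is constant on $[s,\infty)$. Its Cameron--Martin density $\mathcal E(h)$ is $\aF_s$-measurable. Put $Z^h_{vu}=\EE[\mathcal E(h)X_{vu}(\tau)]$ for $s\le u\le v$. By \eqref{chen} and the induction hypothesis, $Z^h$ is additive. The function $Z^0_{vu}$ depends only on $v-u$, is continuous, and vanishes for $v-u=1$. So $Z^0=0$, and
\[Z^h_{vu}=\lim_{\eps\to0}\int_0^1\EE\big[\mathcal E(rh)\,(X^\eps_{vu})'(\tau)\big]\,dr .\]
By \eqref{mall3}, the sum of $|Z^h_{vu}|$ over the $j$-th dyadic partition of $[s,t]$ is $O(2^{j(1-n\kappa-\sigma-\theta_{n-1})})$, which tends to zero. Thus $Z^h_{ts}=0$. The densities $\mathcal E(h)$ are total in $L^2(\aF_s)$, and \eqref{mart} follows.

For $n\ge2$, the terms $X^{(n)}_{vu}(y_u)$ of a Riemann sum are therefore orthogonal in $L^2(\Omega,U)$. Their norms are $O((v-u)^{n\kappa+\sigma})$ with $n\kappa+\sigma>1/2$, so their sum tends to zero. Hence $x=\sum_i\int G_i(y)\,db^i$ in the It\^o sense. Integrating by parts on $[0,t']$ and letting $t'\uparrow t$ identifies $\aK x_t$ with the stochastic convolution, since $\sigma<1/2$.
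\end{proof}

\section{Optimality of the assumptions}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
Let $F=0$ and $\xi=0$. In each of the following cases there are a separable Banach space $W$, a generator $A$ of an analytic $C_0$-semigroup and a continuous affine map $G:W\to\aL(V,D_\beta)$ with $\dim V\le2$ that have the stated property.
\begin{itemize}
\item[(i)] Let $\alpha\in(0,1/2]$ and $\beta\le1-2\alpha$. There are smooth paths $\omega^n$ that tend to zero as $\alpha$-H\"older rough paths, while $|y^n_t|\to\infty$ for every $t>0$.
\item[(ii)] Let $H\in(1/4,1)$ and $\beta\le\max\{-H,1/2-2H\}$. For every choice of the constants $c_\eps(\tau)$ in \eqref{sums}, with trees of any size, the solutions of \eqref{eqeps} satisfy $|y^\eps_t|\to\infty$ in probability for every $t>0$.
\item[(iii)] Let $H\in(1/4,1)$ and $\beta<1-2H$. Almost surely, the solutions of \eqref{eqeps} without counterterm satisfy $|y^\eps_t|\to\infty$ for all small $t>0$.
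\end{itemize}
\end{theorem}

\begin{proof}
The spaces $D_\beta$ grow as $\beta$ decreases. So we may assume equality in (i) and (ii), and $\beta>\max\{-H,1/2-2H\}$ in (iii).

Let $cs$ be the space of real sequences with convergent sum, normed by $\sup_n|\sum_{j\ge n}u_j|$, and let $\phi(u)=\sum_ju_j$. Put $\mu_j=\mu^j$ with $\mu$ large, and $A_0u=(-\mu_ju_j)_j$. By Abel summation, sequences of bounded variation are bounded multipliers on $cs$. The variation of $(e^{-z\mu_j})_j$ is at most $|z|/\operatorname{Re}z$, and finite sequences are dense. Hence $A_0$ generates an analytic $C_0$-semigroup. For $a\in cs$, the sequence $g=(\mu_j^{-\beta}a_j)_j$ lies in its fractional domain of order $\beta$. On $W=cs\times\R$ with $A=A_0\oplus0$ we consider
\[du=A_0u\,dt+g\,d\omega^1,\qquad dz=\phi(u)\,d\omega^2 .\]
For smooth signals the solution satisfies
\[\phi(u_t)=\int_0^tk(t-q)\,d\omega^1_q,\qquad z_t=\iint_{0<q<r<t}k(r-q)\,d\omega^1_q\,d\omega^2_r,\]
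where $k(r)=\mathbf 1_{r>0}\sum_ja_j\mu_j^{-\beta}e^{-\mu_jr}$ and $\hat k(x)=\sum_ja_j\mu_j^{-\beta}/(\mu_j+ix)$. The operators $P_l$ leave $\{0\}\times\R$ invariant. So $G_\tau$ is a constant vector in $\{0\}\times\R$ for $|\tau|=2$ and vanishes for $|\tau|>2$. A counterterm thus only shifts $z_t$ by a deterministic number.

In (i) and (ii) we take $a_j=(-1)^j/\sqrt j$. Suppose that $|p(r)|\le\min\{r,1/r\}^\eta$ for some $\eta>0$ and that $|p|\ge2/5$ on $[1,2]$. Since $|a_i/a_j|\le\sqrt{1+|i-j|}$, for large $\mu$ the function $\Pi(x)=\sum_ja_jp(x/\mu_j)$ satisfies
\begin{align}\label{lac}
|\Pi(x)|\ge|a_j|/5\qquad\text{for }x\in[\mu_j,2\mu_j].
\end{align}

(i) Let $\omega^1=\omega^2=\omega\in C_c^\infty(0,t_0)$. For $t\ge t_0$, Plancherel's formula gives
\[z_t=\mathcal Q(\omega):=\frac1{2\pi}\int_\R\Pi(|x|)\,|x|^{2\alpha}|\hat\omega(x)|^2dx,\qquad p(r)=\frac{r^{1+\beta}}{1+r^2}.\]
Fix $0\ne\psi\in C_c^\infty(0,t_0)$ and put $\omega_j(r)=\mu_j^{-\alpha}\psi(r)\cos(\mu_jr)$. Since $\Pi(x)$ and $x\Pi'(x)$ are bounded,
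\[\mathcal Q(\omega_j)=\tfrac12\|\psi\|_{L^2}^2\Pi(\mu_j)+O(\mu_j^{-1}).\]
So $\sum_j|\mathcal Q(\omega_j)|=\infty$ by \eqref{lac}. By lacunarity, all finite sums $\sum_{j\in\mathcal J}\pm\omega_j$ are uniformly bounded in $C^\alpha$. The average of $\mathcal Q$ over the signs is $\sum_{j\in\mathcal J}\mathcal Q(\omega_j)$, which is unbounded as $\mathcal J$ varies. Hence $\mathcal Q$ is unbounded on the $C^\alpha$-unit ball of $C_c^\infty(0,t_0)$.

We can therefore choose $\omega^n\in C_c^\infty(0,1/n)$ with $\|\omega^n\|_{C^\alpha}\le1/n$ and $|\mathcal Q(\omega^n)|\ge n$. The iterated integrals of these scalar paths are $(\delta\omega^n)^m/m!$, so they tend to zero as well.

(ii) Let $\omega^1=b^{1,\eps}$ and $\omega^2=b^{2,\eps}$. Here $\sigma_0=-\beta\in(0,1)$, and $|k(r)|+r|k'(r)|\le Cr^{-\sigma_0}e^{-r}$. With $p(r)=r^{1-\sigma_0}/(1+ir)$ we have $\Pi(x)=x^{1-\sigma_0}\hat k(x)$ for $x>0$. By \eqref{lac},
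\begin{align}\label{div}
\int_1^\infty|\hat k(x)|^2x^{1-2\sigma_0}dx\ge c\sum_ja_j^2=\infty .
\end{align}

If $H\ge1/2$, then $\sigma_0=H$. The Fourier transform of $k\mathbf 1_{(0,t)}$ is $\hat k(x)+O(1/x)$. By \eqref{div} and Fatou's lemma, the variance of the Gaussian variable $\phi(u^\eps_t)$ tends to infinity, which proves the claim.

If $H<1/2$, then $1-2\sigma_0=2-4H$. Let $f(q,r)=\mathbf 1_{0<q<r<t}\,k(r-q)$. Fatou's lemma gives
\[\liminf_{\eps\to0}\operatorname{Var}z^\eps_t\ge c_H^2\iint|\hat f(x_1,x_2)|^2|x_1x_2|^{1-2H}dx_1\,dx_2 .\]
We have $\hat f(-x,x+x')=\widehat{kw}(x)$, where $w(r)=\int_{r\wedge t}^te^{-ix'q}dq$. The function $k\,(w-w(0))$ vanishes at $0$ and has an integrable derivative, uniformly in $x'$. Hence
\[\hat f(-x,x+x')=w(0)\hat k(x)+O(1/x).\]
For $|x'|\le1/t$ we have $|w(0)|\ge t/2$. Since $\int_1^\infty x^{-4H}dx<\infty$, \eqref{div} shows that $\operatorname{Var}z^\eps_t\to\infty$. The Carbery--Wright inequality \cite{CW} states that $\mathbb P(|Z|\le r)\le C(r/\|Z\|_{L^2})^{1/2}$ for Gaussian polynomials $Z$ of degree at most two. So $|z^\eps_t|\to\infty$ in probability, whatever the deterministic shift.

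(iii) Let $\omega^1=\omega^2=b^{1,\eps}$ and $a_j=j^{-2}$. Then $N\ge2$ and $\aC_\eps=(0,\phi(Q_\eps g))$. By Lemma~\ref{counter} and \eqref{laplace},
\[\phi(Q_\eps g)=\sum_jj^{-2}\mu_j^{-\beta}(\lambda+\mu_j)^{1-2H}f\big(\eps(\lambda+\mu_j)\big)+O(1).\]
The terms are nonnegative and $f(0+)>0$. As $\beta<1-2H$, Fatou's lemma gives $\phi(Q_\eps g)\to\infty$. The renormalised solution converges for $t<T^*$ by Theorem~\ref{thm:fbm}. Omitting the counterterm adds $t\,\phi(Q_\eps g)$ to its second component.
\end{proof}

\section{An application}\label{sec:app}

\begin{example}
On the torus $\mathbb T^m$ consider
\[\partial_ty=\Delta y+\psi(x)\,g(y)\,\dot b_t,\qquad y_0\in W:=C(\mathbb T^m),\]
where $b$ is a scalar fractional Brownian motion, $g\in C_b^\infty(\R)$ and $\psi\in L^p(\mathbb T^m)$, $1\le p\le\infty$. The heat semigroup maps $L^p$ to $W$ with norm at most $Ct^{-m/(2p)}$ for $t\le1$. Hence $L^p\subset D_\beta$ for every $\beta<-m/(2p)$. The map $G(y)=\psi g(y)$ from $W$ to $L^p$ is smooth, and it is bounded together with its derivatives. If
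\[\frac m{2p}<\min\Big\{H,\,2H-\frac12\Big\},\]
then Theorem~\ref{thm:fbm} and Corollary~\ref{cor:ito} give global renormalised solutions for all continuous initial data, as well as a random dynamical system. For bounded measurable $\psi$ this covers every $H\in(1/4,1)$.

For discontinuous $\psi$ and nonlinear $g$, the map $G$ in general neither takes values in $W$ nor extends to the spaces $D_\theta$ with $\theta<0$. So it satisfies neither the hypotheses of \cite{HN19,HN20} nor, on this scale, those of \cite{GH,GHN}.
\end{example}

\appendix
\section{Auxiliary estimates}

\begin{proof}[Proof of Lemma~\ref{schauder}]
Put $a=s-\ell$. For $v\in\{s,t\}$ we have
\[(k*df)_v=\int_a^vk'(v-r)(f_r-f_v)\,dr+k(v-a)(f_v-f_a)+\int_{-\infty}^ak'(v-r)(f_r-f_a)\,dr .\]
For $r\ge a$ we have $\ell+t-r\le3\ell$. Since $\alpha>\sigma$, the first two terms are bounded by $CM\ell^{\alpha-\sigma+\theta}$. For $r<a$ we have
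\[|f_r-f_a|\le CM(s-r)^{\alpha+\theta},\qquad |k'(t-r)-k'(s-r)|\le\ell(s-r)^{-2-\sigma}.\]
So the third terms for $v=t$ and $v=s$ differ by at most $CM\ell\int_\ell^\infty x^{\alpha+\theta-\sigma-2}dx=CM\ell^{\alpha-\sigma+\theta}$.
\end{proof}

The first step in the next proof is the one behind the variation embedding of Friz and Victoir \cite{FV}.

\begin{lemma}\label{measure}
Let $0<\alpha<H'<H$, $\theta\in(0,1/2]$ and $\alpha+\theta<1$, and let $J$ be a compact interval. Let $h=(h^i)$ lie in the unit ball of the Cameron--Martin space. Consider at most $N$ functions $g=\varphi*h^i$ with $\varphi$ satisfying \eqref{adm}. Then there is a measure $\nu$ on $J$ with $\nu(J)\le1$ such that
\[|\delta g_{vu}|\le C(v-u)^\alpha\nu([u,v])^\theta,\qquad \frac{\nu(I')}{|I'|}\le C\frac{\nu(I)}{|I|}\]
for each of these $g$, all $u\le v$ in $J$ and all intervals $I\subset I'\subset J$. The constant does not depend on $h$ or on the $\varphi$.
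\end{lemma}

\begin{proof}
By the spectral representation of fractional Brownian motion,
\[g_t-g_0=c\int_\R(e^{ixt}-1)|x|^{-H-1/2}\hat\varphi(x)\psi(x)\,dx,\qquad \|\psi\|_{L^2}\le1 .\]
The frequencies $|x|\le1$ contribute a uniformly Lipschitz function. Up to a constant, the others contribute a function that is bounded in the Sobolev space $W^{H'+1/2,2}(\R)$.

Put $p=1/\theta\ge2$. Choose $\alpha'\in(\alpha,H')$ with $\alpha'+\theta<1$ and $\eta:=(\alpha'-\alpha)p<1$. By Sobolev embedding, the $W^{\alpha'+\theta,p}(J)$-seminorm of $g$ is bounded. That is, the measure
\[\mathsf n(dz)=\Big(\sum_g\int_J\frac{|g_z-g_x|^p}{|z-x|^{\alpha'p+2}}\,dx\Big)dz\]
has bounded mass on $J$. The Garsia--Rodemich--Rumsey inequality gives $|\delta g_{vu}|^p\le C(v-u)^{\alpha'p}\,\mathsf n([u,v])$. Define
\[\nu(I)=c\int_J\int_I|x-z|^{\eta-1}dx\,\mathsf n(dz),\]
with $c$ so small that $\nu(J)\le1$. The inner integral is comparable to $|I|\,(|I|+\operatorname{dist}(z,I))^{\eta-1}$. This gives $\nu(I)\ge c'|I|^\eta\,\mathsf n(I)$, and hence the first claim. The second follows because $|I|+\operatorname{dist}(z,I)$ increases with $I$.
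\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Bailleul} I. Bailleul, Flows driven by rough paths, \emph{Rev. Mat. Iberoam.} 31 (2015).
\bibitem{BH} I. Bailleul and M. Hoshino, Random models on regularity-integrability structures, preprint (2023).
\bibitem{BFGMS} C. Bayer, P. K. Friz, P. Gassiat, J. Martin and B. Stemper, A regularity structure for rough volatility, \emph{Math. Finance} 30 (2020).
\bibitem{BG} A. Blessing and M. Ghani Varzaneh, An integrable bound for semilinear rough partial differential equations with unbounded diffusion coefficients, arXiv:2503.04415.
\bibitem{BGL} A. Blessing Neam\c tu, H. Gao and H. Li, A semigroup approach for rough partial differential equations with jumps, arXiv:2610.37401.
\bibitem{Bogachev} V. I. Bogachev, \emph{Gaussian Measures}, Amer. Math. Soc., 1998.
\bibitem{Bruned} Y. Bruned, Recursive formulae in regularity structures, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 6 (2018).
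\bibitem{CW} A. Carbery and J. Wright, Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$, \emph{Math. Res. Lett.} 8 (2001).
\bibitem{CQ} L. Coutin and Z. Qian, Stochastic analysis, rough path analysis and fractional Brownian motions, \emph{Probab. Theory Related Fields} 122 (2002).
\bibitem{Davie} A. M. Davie, Differential equations driven by rough paths: an approach via discrete approximation, \emph{Appl. Math. Res. Express} (2008).
\bibitem{DGT} A. Deya, M. Gubinelli and S. Tindel, Non-linear rough heat equations, \emph{Probab. Theory Related Fields} 153 (2012).
\bibitem{FH} P. K. Friz and M. Hairer, \emph{A Course on Rough Paths}, Springer, 2014.
\bibitem{FV} P. Friz and N. Victoir, A variation embedding theorem and applications, \emph{J. Funct. Anal.} 239 (2006).
\bibitem{GLS} M. J. Garrido-Atienza, K. Lu and B. Schmalfu\ss, Local pathwise solutions to stochastic evolution equations driven by fractional Brownian motions with Hurst parameters $H\in(1/3,1/2]$, arXiv:1411.5237.
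\bibitem{GK} P. Gassiat and T. Klose, Gaussian rough paths lifts via complementary Young regularity, arXiv:2311.04312.
\bibitem{GH} A. Gerasimovi\v cs and M. Hairer, H\"ormander's theorem for semilinear SPDEs, \emph{Electron. J. Probab.} 24 (2019).
\bibitem{GHN} A. Gerasimovi\v cs, A. Hocquet and T. Nilssen, Non-autonomous rough semilinear PDEs and the multiplicative Sewing Lemma, \emph{J. Funct. Anal.} 281 (2021).
\bibitem{Gub} M. Gubinelli, Ramification of rough paths, \emph{J. Differential Equations} 248 (2010).
\bibitem{GLT} M. Gubinelli, A. Lejay and S. Tindel, Young integrals and SPDEs, \emph{Potential Anal.} 25 (2006).
\bibitem{GT} M. Gubinelli and S. Tindel, Rough evolution equations, \emph{Ann. Probab.} 38 (2010).
\bibitem{Hairer} M. Hairer, A theory of regularity structures, \emph{Invent. Math.} 198 (2014).
\bibitem{HS} M. Hairer and R. Steele, The BPHZ theorem for regularity structures via the spectral gap inequality, \emph{Arch. Ration. Mech. Anal.} 248 (2024).
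\bibitem{HN19} R. Hesse and A. Neam\c tu, Local mild solutions for rough stochastic partial differential equations, arXiv:1809.08616.
\bibitem{HN20} R. Hesse and A. Neam\c tu, Global solutions and random dynamical systems for rough evolution equations, arXiv:1811.09517.
\bibitem{HN22} R. Hesse and A. Neam\c tu, Global solutions for semilinear rough partial differential equations, arXiv:2107.13342.
\bibitem{LOTT} P. Linares, F. Otto, M. Tempelmayr and P. Tsatsoulis, A diagram-free approach to the stochastic estimates in regularity structures, \emph{Invent. Math.} 237 (2024).
\bibitem{Pazy} A. Pazy, \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, 1983.
\bibitem{VF} M. Vaskouski and M. Firsau, Existence and uniqueness of mild solutions to rough stochastic partial differential equations driven by fractional Brownian motion with Hurst index $H>1/4$, arXiv:2611.26580.
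\end{thebibliography}

\end{document}
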